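# Entropy–entropy production inequalities for bursting gene networks with any number of genes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañizo, Carrillo and Pájaro proved that the bursting model for one self-regulated gene relaxes exponentially in L²(π⁻¹), where π is the stationary density. For several genes π is not explicit, and they obtained only conditional convergence without a rate. We prove the exponential estimate, with prefactor one, for any number of genes and arbitrary measurable regulation bounded between positive constants. The rate does not depend on the burst sizes or on the form of the regulation. We also prove exponential decay of the Kullback–Leibler divergence under a Dini condition, which all Hill-type networks satisfy. A two-gene example shows that this second estimate can fail without regularity.

## 1. Introduction

### The model

On $E=(0,\infty)^n$ consider the protein bursting equation of [7, 14],

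$$
\partial_tp=\sum_{i=1}^n\Big(\partial_i\big(g_i(x_i)p\big)+W_i(k_ip)-k_ip\Big),\qquad W_if(x)=\frac1{b_i}\int_0^{x_i}e^{-z/b_i}f(x-ze_i)\,dz. \tag{1}
$$

Protein $i$ is degraded at speed $g_i$. It is produced at rate $k_i(x)$ in exponentially distributed bursts of mean $b_i>0$. Throughout we assume:

**(H)** $g_i\in C^1[0,\infty)$, $g_i(0)=0$ and $0<\gamma\le g_i'\le\Gamma$. The $k_i$ are Borel functions with $0<k_-\le k_i\le k_+$.

The standard case is $g_i(x_i)=\gamma_ix_i$. The lower bound $k_-$ is the transcriptional leakage, which is also assumed in [1].

Let $\phi_t$ be the flow of $\dot x_i=-g_i(x_i)$, let $U_t$ be the push-forward by $\phi_t$ on $L^1(E)$, and let $\mathcal Bp=\sum_i(W_i(k_ip)-k_ip)$. Solutions are mild solutions in $L^1$:

$$p_t=U_tp_0+\int_0^tU_{t-s}\mathcal Bp_s\,ds .$$

Put $\Phi_q(a)=a^q$ for $q>1$ and $\Phi_1(a)=a\log a$, and let

$$\psi_q(a,b)=\Phi_q(a)-\Phi_q(b)-\Phi_q'(b)(a-b)\in[0,\infty].$$

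For a stationary probability density $\pi$, which we identify with its measure, the entropy and the entropy production of $u\ge0$ are

$$H_q(u)=\int\Phi_q(u)\,d\pi-\Phi_q\Big(\int u\,d\pi\Big)=\inf_{m>0}\int\psi_q(u,m)\,d\pi,$$

$$D_q(u)=\sum_i\int_E\int_0^\infty\psi_q\big(u(x),u(x+b_ize_i)\big)\,e^{-z}k_i(x)\,dz\,d\pi(x).$$

For a probability density $p$ we have $H_2(p/\pi)=\|p-\pi\|^2_{L^2(\pi^{-1})}$, and $H_1(p/\pi)$ is the Kullback–Leibler divergence.

### Previous results

Cañizo, Carrillo and Pájaro [1, Theorem 1.1] proved $\lambda H_2\le D_2$, and hence exponential decay of $H_2$, for $n=1$, linear degradation and a Hill function $k$. Their proof uses the explicit formula for $\pi$. For $n\ge2$ they assumed that a stationary density with suitable boundary behaviour exists, and proved convergence without a rate [1, Theorem 1.2]. They examined exponential decay for $n=2$ only numerically.

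For general $n$, Chen and Jia [2] proved exponential convergence in Wasserstein distance under a weak-interaction condition. Gaillard and Herbach [8] removed that condition. They obtain explicit Wasserstein-1 rates for Lipschitz burst frequencies, need no leakage, and also treat a model with mRNA. Because the process is not reversible, such coupling bounds do not yield an inequality $\lambda H_q\le D_q$. See [11] for the relations between these notions.

Monmarché [13] proved $H^1$ decay for piecewise deterministic processes with smooth rates, given a balance condition and a gradient Poincaré inequality for $\pi$. Entropy–entropy production inequalities are also known for certain Lévy-driven equations, in which the jump intensity does not depend on the state [9, 15].

### New results

**Theorem 1.** *Let $n\ge1$ and assume (H). Equation (1) has a unique stationary probability density $\pi$, and $\pi>0$ a.e. For every $q\in(1,\infty)$ there is $\lambda_q>0$, depending only on $q,n,\gamma,\Gamma,k_-,k_+$, such that*

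$$\lambda_qH_q(u)\le D_q(u)\quad\text{for all }0\le u\in L^q(\pi), \tag{2}$$

*and every solution starting from a probability density satisfies*

$$H_q(p_t/\pi)\le e^{-\lambda_qt}H_q(p_0/\pi),\qquad t\ge0. \tag{3}$$

*In particular, $\|p_t-\pi\|_{L^2(\pi^{-1})}\le e^{-\lambda_2t/2}\|p_0-\pi\|_{L^2(\pi^{-1})}$.*

For the endpoint $q=1$, write $|x|=\sum_i|x_i|/b_i$ and

$$\omega(r)=\max_i\sup_{|x-y|\le r}|k_i(x)-k_i(y)|.$$

**Theorem 2.** *Assume (H).*

*(a) If $n=1$, or if $\int_0^1\omega(r)\,dr/r<\infty$, then (2) and (3) also hold for $q=1$. The rate depends only on $n,\gamma,\Gamma,k_\pm$ and, when $n\ge2$, on this integral.*

*(b) There is a network with $n=2$ satisfying (H) for which (2) and (3) with $q=1$ fail for every $\lambda_1>0$.*

Polynomials in Hill functions $x_j^H/(K^H+x_j^H)$ are uniformly Hölder continuous. So Theorems 1 and 2(a) apply to every example in [1], including the toggle switch.

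Theorem 1 extends the main theorem of [1] to all dimensions, with no restriction on the strength of the interaction and no hypothesis on $\pi$. To our knowledge, the uniformity of the rate and Theorem 2(a) are new even for one regulated gene.

We do not claim optimal rates. The model of [1] also allows each degradation rate to depend on all coordinates. Section 7 treats such dependence through a common factor, but the fully general case is not covered.

### Conventions and the key estimate

The rescaling $x_i\mapsto x_i/b_i$ preserves (H) and $\omega$, so **from now on $b_i=1$**. The positive constants $C,c$ may change from line to line. They depend only on $n,\gamma,\Gamma,k_\pm$ unless stated otherwise.

The following estimates take the place of an explicit formula for $\pi$.

**Theorem 3.** *For a.e. $x\in E$ and every $i$:*

*(a) $W_i\pi(x)\le C(1+|x|)\,\pi(x)$;*

*(b) $|x|\,\pi(x)\le C\pi(x)+C\sum_jW_j\pi(x)$;*

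*(c) $\big|\log\pi(x)+|x|\big|\le C\ell(x)$, where $\ell(x)=1+\sum_j|\log x_j|$.*

The ratio $W_i(k_i\pi)/\pi$ is the jump rate of the time-reversed process in direction $i$. Thus (a) and (b) say that its total jump rate is comparable to $|x|$ at infinity. We prove this by studying the past of the process conditionally on its present state.

## 2. A comparison of burst histories

The solution $p_t$ is the law of the piecewise deterministic Markov process $X$ that follows $\phi$ and jumps from $x$ to $x+ze_i$ with intensity $k_i(x)e^{-z}dz$ (see [3]). Indeed, both are given by the same expansion in the number of bursts. We run $X$ on $[-T,0]$ from $X_{-T}=y$. A burst at time $-a$ has *age* $a$.

The history of one gene is a finite time-ordered list of burst times and sizes. On such lists let $\mathsf m$ be the measure equal to $\prod_{l=1}^Ne^{-z_l}dz_l\,dt_l$ on lists of length $N$, with mass one on the empty list. The joint law of the $n$ histories has density

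$$\Lambda=\prod_{\text{bursts }(t,i)}k_i(X_{t-})\;\exp\Big(-\int_{-T}^0\sum_ik_i(X_t)\,dt\Big) \tag{4}$$

with respect to $\mathsf m^{\otimes n}$. If $N_T$ is the total number of bursts, then

$$k_-^{N_T}e^{-nk_+T}\le\Lambda\le k_+^{N_T}. \tag{5}$$

The path of the coordinate $X^i$ is a function of $y_i$ and the history of gene $i$ alone.

A burst of gene $i$ with size $z$ and age $a$, occurring at level $r$, has *residue* $s=\phi^i_a(r+z)-\phi^i_a(r)$. Since $e^{-\Gamma a}\le(\phi_a^i)'\le e^{-\gamma a}$,

$$e^{-\Gamma a}z\le s\le e^{-\gamma a}z. \tag{6}$$

Put $w=X_0-\phi_T(y)$. By telescoping, $w_i$ is the sum of the residues of gene $i$. Define the *loss* $L_T=\sum_{\text{bursts}}(z-s)\ge0$.

For $I\subset[n]=\{1,\dots,n\}$, let $\Omega_I$ be the event that exactly the genes in $I$ burst during $[-T,0]$. Let $\nu_I$ be the law of $\sum_{i\in I}Z_ie_i$, where the $Z_i$ are independent standard exponentials.

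**Lemma 4.** *There is $C_0\ge1$ such that, with $M_T(x)=C_0e^{C_0T}(1+T|x|)^{C_0}$, the following inequalities between measures hold for all $T>0$, $y$ and $I$:*

$$\frac{T^{|I|}}{M_T(v)}\,\nu_I(dv)\le\mathbb P(\Omega_I,\ w\in dv)\le\mathbb E\big[2^{N_T}e^{L_T/2};\ \Omega_I,\ w\in dv\big]\le M_T(v)\,T^{|I|}\nu_I(dv).$$

*Proof.* After applying (5), both bounds factorise over the genes. So fix one gene, and let $N$, $L$, $w$ denote its number of bursts, its loss and its total residue. It suffices to show:

1. The image of $(2k_+)^Ne^{L/2}1_{\{N\ge1\}}\mathsf m$ under $w$ has density at most $CTe^{CT}(1+Tw)^Ce^{-w}$.
2. The image of $1_{\{N=1\}}\mathsf m$ under $w$ has density at least $cTe^{-T}(1+Tw)^{-1}e^{-w}$.

For the first claim, note that $e^{L/2}\prod_le^{-z_l}=e^{-w}e^{-L/2}$. Fix $N$, all the times and the first $N-1$ sizes, and substitute $w$ for the last size. The Jacobian satisfies $\partial z_N/\partial w\le e^{\Gamma T}$. Discard the loss of the last burst, and bound the integral over its time by $T$.

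By (6), each earlier burst has $z\le we^{\Gamma a}$ and loss at least $z(1-e^{-\gamma a})$. The density is therefore at most

$$e^{-w}Te^{\Gamma T}\sum_{N\ge1}(2k_+)^N\frac{J^{N-1}}{(N-1)!}=2k_+Te^{\Gamma T}e^{2k_+J}e^{-w},$$

where

$$J=\int_0^T\!\!\int_0^{we^{\Gamma a}}e^{-z(1-e^{-\gamma a})/2}dz\,da\le C\int_0^{T\wedge1}\min(w,1/a)\,da+CT\le C\log(1+Tw)+CT.$$

For the second claim, a single burst of age $a$ and residue $w$ has $z\le we^{\Gamma a}$ and $\partial z/\partial w\ge1$. The density is thus at least

$$\int_0^Te^{-we^{\Gamma a}}da\ge c\,e^{-w}\min\Big(T,\frac1{1+w}\Big)\ge\frac{c\,Te^{-T}}{1+Tw}\,e^{-w}.\qquad\square$$

Write $W_I=\prod_{i\in I}W_i$; these operators commute. If $X_{-T}$ has density $\rho$, then Lemma 4 and $|w|\le|X_0|$ give

$$\frac{T^{|I|}W_IU_T\rho}{M_T}\,dx\le\mathbb P(\Omega_I,X_0\in dx)\le\mathbb E\big[2^{N_T}e^{L_T/2};\Omega_I,X_0\in dx\big]\le M_T\,T^{|I|}W_IU_T\rho\,dx. \tag{7}$$

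By linearity, (7) also holds for sub-probability densities $\rho$.

## 3. The stationary density

### Existence and uniqueness

We use Harris' theorem in the form of [4]. A Markov kernel $P$ on a measurable space has a unique invariant probability if both of the following hold:

- $PV\le\kappa V+K$ for some function $V\ge0$ and constants $\kappa\in(0,1)$, $K\ge0$.
- For some $R>2K/(1-\kappa)$, the measures $P(y,\cdot)$ with $V(y)\le R$ dominate a common nonzero measure.

By (6),

$$\mathbb E\big[|X_0|\,\big|\,X_{-T}=y\big]\le e^{-\gamma T}|y|+nk_+/\gamma. \tag{8}$$

By Lemma 4, the time-one kernel started from any $|y|\le R$ dominates a fixed positive multiple of Lebesgue measure on $(R,R+1)^n$. So this kernel has a unique invariant probability $\pi$. Since the kernels at different times commute, $\pi$ is invariant at all times.

By Lemma 4, a Lebesgue null set has $\pi$-measure at most $\mathbb P(\Omega_{[n]}^c)\le ne^{-k_-T}$ for every $T$. Hence $\pi$ has a density. Applying (8) and Jensen's inequality to $\min(|x|,R)$, and letting $T$ and then $R$ tend to infinity, gives $\int|x|\,d\pi\le nk_+/\gamma$.

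### The lower bound in Theorem 3(c)

Given $x$, put $\eta=\min(1,x_1,\dots,x_n)\ge e^{-\ell(x)}$ and $T=\lceil K\ell(x)\rceil$, where $K$ is a large constant. Then $\log(T^nM_T(x))\le C_K\ell(x)$. With $<$ understood coordinatewise,

$$W_{[n]}U_T\rho(x)=e^{-|x|}\int_{\{\phi_Ty<x\}}e^{|\phi_Ty|}\rho(y)\,dy. \tag{9}$$

For $K$ large, Markov's inequality gives $\pi\{|\phi_Ty|<\eta\}\ge\frac12$. So (7) yields

$$\pi(x)\ge\tfrac12M_T(x)^{-1}e^{-|x|},$$

which is the lower bound in (c). In particular $\pi>0$ a.e. Here and below only countably many values of $T$ are used, so exceptional null sets cause no difficulty.

### Conditioning on the present

Let $(X_t)_{t\le0}$ now be stationary, and write $\mathbb P^x,\mathbb E^x$ for conditioning on $X_0=x$. Put $Q_T=\prod_i(1+TW_i)\,U_T\pi$. Summing (7) over $I$ gives

$$M_T^{-1}Q_T\le\pi\le M_TQ_T,\qquad\mathbb E^x\big[2^{N_T}e^{L_T/2}\big]\le M_T(x)^2. \tag{10}$$

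Let $R_T=|\phi_T(X_{-T})|$. This is the part of the present protein content that is older than $T$.

**Lemma 5.** $\ \mathbb E^xR_T\le Ce^{-\gamma T/2}\big(T^{-1}+\sqrt{|x|/T}\big)$.

*Proof.* The difference $R_a-R_{2a}$ is the total residue of the bursts with age between $a$ and $2a$. By (6), each of these has $z-s\ge(e^{\gamma a}-1)s$. Hence

$$R_a-R_{2a}\le\frac{L_{2a}}{e^{\gamma a}-1}.$$

By (10) and Jensen's inequality,

$$\mathbb E^xL_{2a}\le4\log M_{2a}(x)\le C(1+a)\big(1+\sqrt{a|x|}\big).$$

Since $(1+a)/(e^{\gamma a}-1)\le Ca^{-1}e^{-\gamma a/2}$, we get

$$\mathbb E^x[R_a-R_{2a}]\le Ce^{-\gamma a/2}\big(a^{-1}+\sqrt{|x|/a}\big).$$

Now $R_a$ is nonincreasing and $\mathbb ER_a\le Ce^{-\gamma a}$, so $R_a\to0$ almost surely. Sum over $a=2^jT$, $j\ge0$. $\square$

### Proof of Theorem 3

**(a)** Choose a dyadic $T$ with $\frac12<T(1+|x|)\le1$. Then $M_T(y)\le C$ for all $y\le x$. For $f\ge0$,

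$$W_i^2f(x)=\int_0^{x_i}ze^{-z}f(x-ze_i)\,dz\le x_iW_if(x).$$

So $TW_i(1+TW_i)f\le2(1+TW_i)f$ at $x$. By (10),

$$TW_i\pi(x)\le CTW_iQ_T(x)\le CQ_T(x)\le C\pi(x).$$

**(b)** Let $\theta$ be a large constant. The claim is trivial for $|x|\le2\theta$. Otherwise choose a dyadic $T\le1$ with $\theta\le T|x|<2\theta$, and an index $i$ with $x_i\ge|x|/n$.

If gene $i$ does not burst in $[-T,0]$, then $R_T\ge x_i$. By Lemma 5, this event has $\mathbb P^x$-probability at most $Cn(\theta^{-1}+\theta^{-1/2})$. Fix $\theta$ so that this is at most $\frac12$. Then (7), (10) and the monotonicity of $M_T$ give, at $x$,

$$\tfrac12\pi\le M_T\sum_{I\ni i}T^{|I|}W_IU_T\pi\le M_T\,TW_iQ_T\le M_T^2\,TW_i\pi\le\frac C{|x|}W_i\pi.$$

**(c)** It remains to prove the upper bound. Take $\eta$ and $T=\lceil K\ell(x)\rceil$ as above. For $K$ large, Lemma 5 gives $\mathbb P^x(R_T<\eta)\ge\frac12$. On this event every gene bursts, and $R_T<1$. Applying (7) and (9) to $\rho=\pi1_{\{|\phi_Ty|<1\}}$ gives

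$$\tfrac12\pi(x)\le M_T(x)\,T^ne^{1-|x|}.\qquad\square$$

## 4. Proof of Theorem 1

### The functional inequality

The form $D_2(f)$ makes sense for every real $f\in L^2(\pi)$. We have

$$\int f^2\,W_i\pi\,dx=\iint f(x+ze_i)^2e^{-z}dz\,d\pi\le\frac2{k_-}D_2(f)+2\int f^2d\pi.$$

So Theorem 3(b) gives a constant $C_1$ with

$$\int|x|f^2d\pi\le C_1\Big(D_2(f)+\int f^2d\pi\Big). \tag{11}$$

Put $R=2C_1$. On the cube $(0,R)^n$ we change one coordinate at a time, as in [1, §4.1]. For $x\in(0,R)^n$ and $v\in(R,R+1)^n$, set $x^j=(v_1,\dots,v_j,x_{j+1},\dots,x_n)$. By Theorem 3(a),

$$\int_0^R\pi(x^{j-1})\,dx_j\le e^{R+1}W_j\pi(x^j)\le C\pi(x^j). \tag{12}$$

Consider the integral $\iint(f(x^i)-f(x^{i-1}))^2\pi(x)\,dx\,dv$ over these two cubes. The squared difference does not depend on $x_1,\dots,x_{i-1}$ or on $v_{i+1},\dots,v_n$. Integrating out these variables and using (12) replaces $\pi(x)$ by $C\pi(x^{i-1})$. The remaining variables are the point $x^{i-1}$ and $z=v_i-x_i\in(0,R+1)$, and $x^i=x^{i-1}+ze_i$. So the integral is at most $CD_2(f)$.

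Telescoping and the Cauchy–Schwarz inequality now give

$$\int_{(R,R+1)^n}\int_{(0,R)^n}(f(x)-f(v))^2\,d\pi(x)\,dv\le CD_2(f).$$

Hence some constant $m$ satisfies $\int_{(0,R)^n}(f-m)^2d\pi\le CD_2(f)$. Outside $(0,R)^n$ we have $|x|\ge R$, so (11) applied to $f-m$ gives

$$\int(f-m)^2d\pi\le CD_2(f)+\tfrac12\Big(D_2(f)+\int(f-m)^2d\pi\Big).$$

Therefore

$$\operatorname{Var}_\pi(f)\le CD_2(f),\qquad f\in L^2(\pi). \tag{13}$$

For $q>1$, both $\psi_q(a,b)$ and $(a^{q/2}-b^{q/2})^2$ are homogeneous of degree $q$. Their ratio extends to a positive continuous function on the segment $a+b=1$, $a,b\ge0$. So they are comparable, with constants depending only on $q$. Applying (13) to $u^{q/2}$ gives (2).

### From (2) to (3)

The next lemma is the general relative entropy identity of [12, 1]. We include a proof because our rates are only measurable. Write $u_t=p_t/\pi$.

**Lemma 6.** *Let $q\ge1$ and $1/m\le u_0\le m$. Then $H_q(u_t)=H_q(u_0)-\int_0^tD_q(u_s)\,ds$.*

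*Proof.* By positivity of the semigroup, $1/m\le u_t\le m$. Put $\tilde p_t=U_{-t}p_t$ and $\tilde\pi_t=U_{-t}\pi$. Then

$$\tilde p_t=p_0+\int_0^tU_{-s}\mathcal Bp_s\,ds$$

in $L^1$, and likewise for $\tilde\pi_t$. So both have versions that are absolutely continuous in $t$ for a.e. $x$. Moreover $\tilde\pi_t\ge e^{-nk_+t}\pi>0$.

Write $\Phi=\Phi_q$. A change of variables gives $\int\Phi(u_t)\,d\pi=\int\tilde\pi_t\Phi(\tilde p_t/\tilde\pi_t)\,dx$. The function $(a,b)\mapsto b\Phi(a/b)$ has bounded gradient where $1/m\le a/b\le m$. By the chain rule and Fubini's theorem, the entropy is absolutely continuous, with derivative

$$\int\Big(\Phi'(u_t)\,\mathcal Bp_t+\big(\Phi(u_t)-u_t\Phi'(u_t)\big)\mathcal B\pi\Big)dx.$$

For bounded $f$,

$$\int f\,\mathcal Bp\,dx=\sum_i\iint\big(f(x+ze_i)-f(x)\big)e^{-z}k_i(x)p(x)\,dz\,dx.$$

Substituting this and collecting terms gives $-D_q(u_t)$. $\square$

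For such data, (2) and Gronwall's lemma give (3). For general data of finite entropy, apply this to $\min(m,\max(u_0,1/m))$ and let $m\to\infty$. The initial entropies converge by dominated convergence. The solutions converge in $L^1$, so Fatou's lemma applies at time $t$.

Thus (2) implies (3) for every $q\ge1$, and Theorem 1 is proved. $\square$

## 5. Proof of Theorem 2(a)

In this section the hypothesis of Theorem 2(a) holds, and for $n\ge2$ constants may also depend on $\int_0^1\omega(r)\,dr/r$. We write $x_{-i}$ for $x$ with its $i$th coordinate removed.

### A conditional negative moment

**Lemma 7.** *There is $\alpha>0$ such that, for every $i$ and a.e. $x_{-i}$,*

$$\int_0^1x_i^{-\alpha}\pi(x)\,dx_i\le C(1+|x_{-i}|)^C\int_0^1\pi(x)\,dx_i.$$

*Proof.* It suffices to find constants $B\ge1$ and $c>0$ such that, for every integer $T\ge1$ and $\delta=e^{-BT}$,

$$\mathbb P(X_0^i\le\delta\mid X_0^{-i})\le C(1+|X_0^{-i}|)^Ce^{-cT}\,\mathbb P(X_0^i\le1\mid X_0^{-i}). \tag{14}$$

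Summing over the intervals $(e^{-B(T+1)},e^{-BT}]$ then proves the lemma with $\alpha=c/(2B)$.

By (6), the event $X_0^i\le\delta$ forces every burst of gene $i$ in $[-T,0]$ to have size at most $\delta e^{\Gamma T}$. For $n=1$ its probability is therefore at most $e^{-k_-T}+k_+T\delta e^{\Gamma T}$. Also $\pi((0,1))\ge c$ by Theorem 3(c). This proves (14) for $n=1$.

Now let $n\ge2$. By (10), we can fix a constant $A$ such that

$$\mathbb P^x(N_T>AT)\le2^{-AT}M_T(x)^2\le C(1+|x|)^Ce^{-T}.$$

So the contribution of $\{N_T>AT\}$ to the left side of (14) satisfies the required bound.

Let $\mathcal G$ be generated by $y=X_{-T}$ and the histories on $[-T,0]$ of the genes other than $i$. Let $N'$ be their total number of bursts. Both $N'$ and $X_0^{-i}$ are $\mathcal G$-measurable. It therefore remains to show that

$$\mathbb P(X_0^i\le\delta\mid\mathcal G)\le2e^{-cT}\,\mathbb P(X_0^i\le1\mid\mathcal G)\quad\text{on }\{N'\le AT\}. \tag{15}$$

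We may assume $\phi^i_T(y_i)\le\delta$, since otherwise the left side vanishes. Given $\mathcal G$, the history $\zeta$ of gene $i$ has law proportional to $\Lambda(\zeta)\,\mathsf m(d\zeta)$. We compare both events with the empty history.

*Upper bound.* If $\zeta$ has $N$ bursts, (5) gives $\Lambda(\zeta)\le e^{CT}k_+^N\Lambda(\emptyset)$, with $C$ independent of $B$. Hence, for $B$ large enough and all $T\ge1$,

$$\int_{\{X_0^i\le\delta\}}\Lambda\,d\mathsf m\le\Lambda(\emptyset)\Big(1+e^{CT}\big(e^{k_+T\delta e^{\Gamma T}}-1\big)\Big)\le2\Lambda(\emptyset). \tag{16}$$

*Lower bound.* For $1\le j\le T$, call $(-j,-j+1)$ slot $j$, and let $N'_j$ count the bursts of the other genes in it. Put $z_0=(1-e^{-\gamma})/2$.

For $S\subset\{1,\dots,T\}$, consider the histories with exactly one burst, of size below $z_0$, in each slot of $S$, and no other burst. They have $\mathsf m$-measure $(1-e^{-z_0})^{|S|}$. Their total residue is at most $\frac12$, so they satisfy $X_0^i\le\delta+\frac12\le1$.

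Compared with the empty history, such a history raises $X^i$ during slot $l$ by at most

$$\sum_{j\in S,\ j\ge l}e^{-\gamma(j-l-1)_+},$$

and it leaves the other coordinates unchanged. Put $\omega_r=\omega(e^{-\gamma(r-1)_+})$. The Dini condition gives $\sum_{r\ge0}\omega_r\le C$. Since $\omega$ is nondecreasing and subadditive, each rate changes during slot $l$ by at most $\sum_{j\in S,\,j\ge l}\omega_{j-l}$. From (4),

$$\frac{\Lambda(\zeta)}{\Lambda(\emptyset)}\ge\prod_{j\in S}k_-e^{-c_j},\qquad c_j=\sum_{l=1}^j\Big(n+\frac{N'_l}{k_-}\Big)\omega_{j-l}.$$

Because $N'\le AT$, we have $\sum_jc_j\le CT$. Put $\kappa=k_-(1-e^{-z_0})$. Summing over $S$, and using the convexity of $t\mapsto\log(1+\kappa e^{-t})$, gives

$$\int_{\{X_0^i\le1\}}\Lambda\,d\mathsf m\ge\Lambda(\emptyset)\prod_{j=1}^T(1+\kappa e^{-c_j})\ge\Lambda(\emptyset)\,(1+\kappa e^{-C})^T.$$

Together with (16), this proves (15). $\square$

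If $x'_{-i}=x_{-i}$ and $1<x_i'<3$, then $\int_0^1\pi(x)\,dx_i\le e^3W_i\pi(x')$. So Lemma 7 and Theorem 3(a) give a constant $\beta>0$ such that, for a.e. such $x'$,

$$\int_0^1x_i^{-\alpha}\pi(x)\,dx_i\le C(1+|x_{-i}|)^\beta\,\pi(x'). \tag{17}$$

### A pointwise entropy bound

**Lemma 8.** *Let $Y$ have probability density $\rho=v\pi$, with $\mathbb E|Y|<\infty$. Let $Z$ be independent of $Y$ and uniform on $(1,2)$. Put*

$$Y^{(i)}=Y+Ze_i,\qquad d_i=\log^+\frac{v(Y)}{v(Y^{(i)})}\in[0,\infty].$$

*Then there is a random variable $\varepsilon\ge0$ with*

$$\log v(Y)\le C\sum_id_i+\varepsilon,\qquad\mathbb E\varepsilon\le C\,\mathbb E(1+|Y|).$$

*Proof.* Call a random variable *controlled* if it has an upper bound of this form, with constants independent of $v$. Constants, $|Y|$ and the $d_i$ are controlled, as are positive linear combinations of controlled variables. If $\eta$ is controlled and $\mathbb Ee^{\xi-\eta}\le C$, then $\xi$ is controlled, because $\xi\le\eta+e^{\xi-\eta}$.

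*Step 1.* Take $\xi=\alpha\log^+(1/Y_i)$ and $\eta=d_i+\beta\log(1+|Y|)$. Using $e^{-d_i}\le v(Y^{(i)})/v(Y)$ and (17),

$$\mathbb Ee^{\xi-\eta}\le1+\int_{\{1<x_i'<3\}}\frac{v(x')}{(1+|x'_{-i}|)^\beta}\int_0^1x_i^{-\alpha}\pi(x_i,x'_{-i})\,dx_i\,dx'\le C.$$

Hence $V=1+|Y|+\sum_i\log^+(1/Y_i)$ is controlled. By Theorem 3(c), there is $C_2$ with

$$|\log\pi(Y)|+|\log\pi(Y^{(i)})|\le C_2V.$$

*Step 2.* Let $\rho_{-i}$ be the density of $Y_{-i}$, and let $\rho_i=\rho/\rho_{-i}$ be the conditional density of $Y_i$ given $Y_{-i}$. Then

$$\rho_i(Y)\,e^{-d_i-C_2V}\le\rho_i(Y^{(i)}).$$

Integrating first in $Z$ shows that $\mathbb E\rho_i(Y^{(i)})\le1$. So $\log\rho_i(Y)$ is controlled.

*Step 3.* This step is a pointwise form of Han's inequality [5]. Let $\tilde\rho_i$ be the conditional density of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Integrating first in $x_i$,

$$\mathbb E\,\frac{\tilde\rho_i(Y)}{\rho_i(Y)}\le\int\tilde\rho_i(x)\,\rho_{-i}(x_{-i})\,dx\le1.$$

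So $\log\tilde\rho_i(Y)$ is controlled. Hence $\log v(Y)=\sum_i\log\tilde\rho_i(Y)-\log\pi(Y)$ is controlled. $\square$

### Conclusion

By homogeneity, assume $\int u\,d\pi=1$. We may also assume $D_1(u)<\infty$. Put $h=\sqrt u-1$. We have $\psi_1(a,b)\ge(\sqrt a-\sqrt b)^2$ and

$$\int h^2d\pi=2\Big(1-\int\sqrt u\,d\pi\Big)\le2\operatorname{Var}_\pi(\sqrt u).$$

So (11) and (13) give

$$\int(1+|x|)\,h^2d\pi\le CD_1(u). \tag{18}$$

Let $G=\{u>4\}$ and $f=\log^+(u/4)$. Off $G$ we have $\psi_1(u,1)\le(u-1)^2\le9h^2$. On $G$ we have $u\le4h^2$ and $\psi_1(u,1)\le uf+u\log4$. Thus

$$H_1(u)\le9\int h^2d\pi+\int_Guf\,d\pi. \tag{19}$$

Put $\mu=\int_Gu\,d\pi\le1$. If $\mu=0$ we are done. Otherwise apply Lemma 8 to $v=u1_G/\mu$; the first moment is finite by (18). Since $0\le f(Y)\le\log v(Y)$, we have $f(Y)\le C\sum_id_i+\varepsilon$. Taking $C\ge1$, this implies

$$f(Y)\le C\sum_i\min\big(f(Y),d_i\big)+\varepsilon\le C\sum_i\log^+\frac{u(Y)}{u(Y^{(i)})}+\varepsilon.$$

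For the second inequality, bound the minimum by $d_i$ when $Y^{(i)}\in G$, and by $f(Y)$ when $u(Y^{(i)})\le4$.

Take expectations and multiply by $\mu$. Using $a\log^+(a/b)\le\psi_1(a,b)+a$, and $e^{-z}\ge e^{-2}$ on $(1,2)$, we obtain

$$\int_Guf\,d\pi\le CD_1(u)+C\int_G(1+|x|)\,u\,d\pi\le CD_1(u).$$

The last step uses (18) and $u\le4h^2$ on $G$. With (19) this proves (2) for $q=1$, and (3) follows as in Section 4. $\square$

## 6. Proof of Theorem 2(b)

Take $n=2$, $g_i(x_i)=x_i$ and $\mathcal C=\{\frac12<x_1/x_2<2\}$. Let $k_1=k_2=1$ on $\mathcal C$ and $k_1=k_2=6$ elsewhere. By uniqueness, $\pi$ is symmetric. Put

$$F(\delta)=\pi\{x_1<\delta\},\qquad j(\delta)=\int_{\{x_1<\delta\}}e^{-(\delta-x_1)}k_1\,d\pi.$$

Testing the stationary mild equation against $1_{\{x_1<\delta\}}$ gives $F(\delta e^t)-F(\delta)=\int_0^tj(\delta e^s)\,ds$. Hence $\delta F'=j\le6F$, and so $F(2\delta)\le64F(\delta)$.

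The flow preserves $\mathcal C$. Starting in $\mathcal C\cap\{x_1<1\}$, the process has no burst during time $\log(1/\delta)$ with probability $\delta^2$. Thus $F(\delta)\ge c\delta^2$ for $\delta<1$.

Suppose that $\pi\{x_1<\delta,\ x_2\ge2x_1\}\ge F(\delta)/2$ for all small $\delta$. Then $\delta F'\ge3e^{-\delta}F$, so $F(\delta)=O(\delta^3)$, a contradiction. Hence along some sequence $\delta\to0$,

$$\pi\{x_1<\delta,\ x_2<2x_1\}\ge F(\delta)/2.$$

For these $\delta$, set $S=\{\max_ix_i<2\delta\}$ and $S'=\{\min_ix_i<2\delta\}$. Then

$$\pi(S')\le2F(2\delta)\le256\,\pi(S).$$

Let $M=1/\pi(S)$, which tends to infinity. Define $u=M$ on $S$, $u=M/\log M$ on $S'\setminus S$, and $u=1$ elsewhere. Then $1\le\int u\,d\pi\le C$ and $H_1(u)\ge\log M-C$.

No burst increases $u$, and a burst from $S$ lands in $S'$. Since $\psi_1(a,b)\le a\log(a/b)$ for $a\ge b$,

$$D_1(u)\le12\,(\log\log M+256).$$

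So $D_1(u)/H_1(u)\to0$, and (2) fails.

Now normalise $u$ and take $p_0=u\pi$. The functions $u_t$ are uniformly bounded above and away from zero, and they tend to $u$ in measure as $t\to0$. Hence $D_1(u_t)\to D_1(u)$. By Lemma 6, the derivative of $H_1(u_t)$ at $t=0$ is $-D_1(u)$. So (3) fails as well. $\square$

## 7. Degradation with a common feedback factor

**Corollary 9.** *Replace $g_i(x_i)$ in (1) by $\sigma(x)g_i(x_i)$, where $\sigma\in C^1(E)$ lies between two positive constants. Then Theorems 1 and 2(a) remain true, with $\omega$ the modulus of continuity of the functions $k_i/\sigma$. The rates also depend on the bounds for $\sigma$.*

*Proof.* The vector field $\sigma g$ is $C^1$ and complete on $E$. So a density $p$ is stationary exactly when $\operatorname{div}(\sigma gp)+\mathcal Bp=0$ in distributions. This says that $\sigma p$ is stationary for (1) with rates $k_i/\sigma$.

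Hence the stationary density exists, is unique, and is comparable to the stationary density of that auxiliary model. The functionals $H_q=\inf_m\int\psi_q(\cdot,m)\,d\pi$ and $D_q$ of the two models are then comparable, as in the Holley–Stroock argument [6]. So (2) transfers. The proof of Lemma 6 applies unchanged to the flow of $\sigma g$, which gives (3). $\square$

For one gene, this covers every $C^1$ degradation rate and every measurable burst frequency bounded between positive constants. General criteria for convergence without a rate in one-gene models are given in [10].

## References

1. J. A. Cañizo, J. A. Carrillo, M. Pájaro, *Exponential equilibration of genetic circuits using entropy methods*, J. Math. Biol. 78 (2019), 373–411; arXiv:1802.02403.
2. X. Chen, C. Jia, *Limit theorems for generalized density-dependent Markov chains and bursty stochastic gene regulatory networks*, arXiv:1909.00038.
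3. M. H. A. Davis, *Markov Models and Optimization*, Chapman & Hall, 1993.
4. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011), 109–117.
5. T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Inform. Control 36 (1978), 133–156.
6. R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987), 1159–1194.
7. N. Friedman, L. Cai, X. S. Xie, *Linking stochastic dynamics to population distribution: an analytical framework of gene expression*, Phys. Rev. Lett. 97 (2006), 168302.
8. M. Gaillard, U. Herbach, *Quantitative ergodicity for gene regulatory networks with transcriptional bursting*, arXiv:2605.08345 (2026).
9. I. Gentil, C. Imbert, *Logarithmic Sobolev inequalities: regularizing effect of Lévy operators and asymptotic convergence in the Lévy–Fokker–Planck equation*, arXiv:0809.2654.
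10. M. C. Mackey, M. Tyran-Kamińska, R. Yvinec, *Dynamic behavior of stochastic gene expression models in the presence of bursting*, SIAM J. Appl. Math. 73 (2013), 1830–1852.
11. A. M. Kulik, *Asymptotic and spectral properties of exponentially φ-ergodic Markov processes*, arXiv:0911.5473.
12. P. Michel, S. Mischler, B. Perthame, *General relative entropy inequality: an illustration on growth models*, J. Math. Pures Appl. 84 (2005), 1235–1260.
13. P. Monmarché, *On H¹ and entropic convergence for contractive PDMP*, arXiv:1404.4220.
14. M. Pájaro, A. A. Alonso, I. Otero-Muras, C. Vázquez, *Stochastic modeling and numerical simulation of gene regulatory networks with protein bursting*, J. Theoret. Biol. 421 (2017), 51–70.
15. F.-Y. Wang, *Φ-entropy inequality and invariant probability measure for SDEs with jump*, arXiv:1309.0942.
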